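\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title[Multistationarity and bistability by convexity]{Multistationarity and Bistability for Networks with One Non-Flow Reaction, by Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feliu and Helmer determined the possible numbers of positive steady states of a mass-action network made of one irreversible reaction and all inflows and outflows. They also decided which of these networks are bistable. We give a short proof of their classification from first principles. The count follows from the convexity of one explicit rational function. Stability follows, for any number of species, from the eigenvalues of a matrix of rank one. The same convexity shows that there are still at most three positive steady states when the reaction is reversible, as Feliu and Helmer conjectured.
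\end{abstract}
\maketitle

\section{Introduction}

A reaction network is called bistable if, for suitable rate constants, it has two asymptotically stable positive steady states and an unstable one. Such a network can act as a chemical switch. Large networks can inherit bistability from small ones \cite{JS}, so it is useful to know exactly which small networks have this property, and why.

A basic family consists of the networks in which every species flows in and out and just one other reaction takes place. Joshi \cite{Joshi} determined which of them admit more than one positive steady state. For an irreversible reaction, Feliu and Helmer \cite{FH} then obtained a full classification. There are never more than three positive steady states. The possible numbers, and the capacity for bistability, depend only on two sums of stoichiometric coefficients, and a tangent line criterion tells when three steady states can occur. These are Theorems 3.4, 3.5, 3.6 and 3.13 of \cite{FH}, and we reprove all of them here.

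The proof in \cite{FH} passes to a Gale dual system and examines, in three separate cases, how a line can meet the graph of a polynomial. Stability is then established for networks with one, two and three species, using a construction that merges species and the Routh--Hurwitz criterion. Finally, a theorem of Joshi and Shiu \cite{JS} lifts the conclusion to any number of species. We know of no other proof of the whole classification. The upper bound alone can also be deduced from the rule of signs for circuits of Bihan and Dickenstein \cite{BD}, see Remark~\ref{rem:BD}. That rule is refined in \cite{BDF,Bihan}, and Gale duality for general networks is developed in \cite{BF}.

Our proof rests on two observations. First, the steady state equations reduce to one equation $L(y)=\ell$, where $\ell$ is the rate constant of the reaction, and $L'$ is a positive function times a sum of convex functions. Species produced by the reaction and species consumed by it both contribute convex terms, so the bound of three is immediate. Second, the outflow constants only rescale $L$, so they may be taken equal without losing any steady state count. The Jacobian matrix is then a scalar matrix plus a matrix of rank at most one, and all its eigenvalues are explicit. Beyond Rolle's theorem and the principle of linearized stability, we quote nothing.

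Several ingredients are old. Describing a stirred tank by the extent of its reaction, reading stability from a slope, and proving uniqueness from the monotonicity of a quotient such as $L$ are classical in chemical engineering \cite{Aris,vH,Luss}. Similar reductions are used for networks with a one-dimensional stoichiometric subspace \cite{TZ,LTZ}. Our equation in one variable is the Gale dual system of \cite{FH}, and applying Rolle's theorem to such an equation through its logarithmic derivative is the approach of \cite{BD,BDF}. Our contribution is the convexity argument and the direct route to bistability. The convexity argument also proves Conjecture 4.1 of \cite{FH}, on reversible reactions, which to our knowledge was open.

\begin{example}\label{ex:intro}
Take the reaction $2X_1+X_2\xrightarrow{\ell}3X_1$, with inflow constants $1$ and $10$ and both outflow constants equal to $1$. If $y=\ell x_1^2x_2$ is the rate of the reaction at a steady state $x$, then $x=(1+y,10-y)$. Hence
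\[
\ell=L(y)=\frac{y}{(1+y)^2(10-y)},\qquad\text{and}\qquad
\varphi(y)=\frac{yL'(y)}{L(y)}=\frac{2}{1+y}+\frac{10}{10-y}-2 .
\]
The function $\varphi$ is strictly convex on $(0,10)$, so $L$ turns at most twice. For $\ell=1/36$ the solutions are $y=1,2,5$, where $\varphi$ equals $\frac19,-\frac1{12},\frac13$. The Jacobian matrix has eigenvalues $-1$ and $-\varphi(y)$. Thus the steady states $(2,9)$ and $(6,5)$ are asymptotically stable, and $(3,8)$ is unstable.
\end{example}

Notation and the reduction to one variable are in \S\ref{sec:background}. The classification is proved in \S\ref{sec:irr}, with the count in \S\ref{subsec:number} and stability in \S\ref{subsec:stability}. The reversible case, which is not needed for the classification, is treated in \S\ref{sec:rev}.

\section{Background}\label{sec:background}

\subsection{Reaction networks with one non-flow reaction}
Fix distinct vectors $a,b\in\Z^n_{\ge0}$ and put $v=b-a$. We consider the network
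\begin{equation}\label{eq:network}
\sum_{i=1}^n a_iX_i\xrightarrow{\ \ell\ }\sum_{i=1}^n b_iX_i,
\qquad 0\xrightarrow{\ k_i\ }X_i\xrightarrow{\ c_i\ }0\quad(i=1,\dots,n),
\end{equation}
with positive rate constants. Write $x^a=x_1^{a_1}\cdots x_n^{a_n}$. Mass-action kinetics gives the system
\begin{equation}\label{eq:ode}
\frac{dx_i}{dt}=f_i(x)=k_i-c_ix_i+v_i\,r(x),\qquad i=1,\dots,n,
\end{equation}
where $r(x)=\ell x^a$. Adding the reverse reaction, with rate constant $\mu>0$, gives the same system with $r(x)=\ell x^a-\mu x^b$. Set
\[
a_+=\sum_{v_i>0}a_i,\qquad a_-=\sum_{v_i<0}a_i,\qquad b_-=\sum_{v_i<0}b_i .
\]
Since $v_i<0$ forces $a_i\ge1$, we have $a_->0$ exactly when some $v_i$ is negative.

A steady state is \emph{non-degenerate} if the Jacobian matrix $J$ of $f$ is invertible there. It is asymptotically stable if all eigenvalues of $J$ have negative real part, and unstable if one has positive real part. We use Rolle's theorem with multiplicities: if a smooth function has $N$ zeros in an interval, then its derivative has at least $N-1$ zeros there.

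\subsection{Reduction to one variable}
For either choice of $r$, define
\[
x_i(y)=\frac{k_i+v_iy}{c_i},\qquad g(y)=y-r(x(y)).
\]
Let $I$ be the open interval on which all the $x_i(y)$ are positive. It contains $0$. Its right endpoint $m$ is finite exactly when $a_->0$.

\begin{lemma}\label{lem:reduction}
The map $y\mapsto x(y)$ is a bijection from the roots of $g$ in $I$ to the positive steady states of \eqref{eq:ode}. The steady state $x(y)$ is non-degenerate if and only if $g'(y)\ne0$. If $c_1=\dots=c_n$, then it is asymptotically stable when $g'(y)>0$ and unstable when $g'(y)<0$.
\end{lemma}

\begin{proof}
A point $x$ is a steady state exactly when $x=x(y)$ for $y=r(x)$. This gives the bijection. Let $C=\diag(c_1,\dots,c_n)$, $u=C^{-1}v$ and $w=\nabla r(x(y))$. Then
\[
J=-C\,(\mathrm{Id}-uw^T),\qquad g'(y)=1-w^Tu .
\]
The eigenvalues of $uw^T$ are $0,\dots,0,w^Tu$, so those of $\mathrm{Id}-uw^T$ are $1,\dots,1,g'(y)$. Hence $J$ is invertible if and only if $g'(y)\neq0$. If all $c_i$ equal $c$, then $J$ has eigenvalues $-c,\dots,-c,-c\,g'(y)$.
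\end{proof}

By the \emph{multiplicity} of a steady state we mean that of the corresponding root of $g$. This is the usual algebraic multiplicity, because adjoining $y=r(x)$ and eliminating $x$ identifies $\R[x]/(f_1,\dots,f_n)$ with $\R[y]/(g)$.

\section{Networks with an irreversible non-flow reaction}\label{sec:irr}

In this section $r(x)=\ell x^a$. On $I$ define
\[
h(y)=x(y)^a>0,\qquad L(y)=\frac{y}{h(y)} .
\]
Neither function depends on $\ell$, and $g=h\cdot(L-\ell)$. So the positive steady states correspond, with multiplicities, to the solutions of $L(y)=\ell$ in $(0,m)$. Put $\varphi=hL'$. Then
\begin{equation}\label{eq:phi}
\varphi(y)=1-\frac{y\,h'(y)}{h(y)}=1-\sum_{i=1}^n a_i\,\frac{v_iy}{k_i+v_iy}.
\end{equation}
The key fact is that $\varphi$ is convex on $I$, whatever the signs of the $v_i$:
\begin{equation}\label{eq:convex}
\varphi''(y)=\sum_{i=1}^n\frac{2a_ik_iv_i^2}{(k_i+v_iy)^3}\ \ge\ 0,
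\end{equation}
with strict inequality unless $h$ is constant.

\subsection{Number of steady states}\label{subsec:number}
The first theorem contains Theorems 3.4, 3.5 and 3.6(i),(iv) of \cite{FH}.

\begin{theorem}\label{thm:count}
The number of positive steady states of \eqref{eq:network}, counted with multiplicity, is given by the following table.
\[
\begin{array}{c|ccc}
 & a_+=0 & a_+=1 & a_+>1\\ \hline
a_-=0 & 1 & 0\text{ or }1 & 0\text{ or }2\\
a_->0 & 1 & 1 & 1\text{ or }3
\end{array}
\]
For any prescribed $c_1,\dots,c_n$, each listed value is attained for suitable $k_1,\dots,k_n$ and $\ell$, with all positive steady states non-degenerate. If $a_-=0$, the $k_i$ may be prescribed too.
\end{theorem}

\begin{proof}
We have $L(0)=0$ and $L>0$ on $(0,m)$. If $a_->0$, then $h(m)=0$, so $L\to\infty$ as $y\to m$. If $a_-=0$, then $m=\infty$ and $\deg h=a_+$. In that case $L$ tends to $\infty$, to a positive constant, or to $0$, according as $a_+=0$, $a_+=1$ or $a_+>1$.

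Let $a_+\le1$. For $y\in(0,m)$, the fraction $v_iy/(k_i+v_iy)$ is less than $1$ if $v_i>0$, and at most $0$ otherwise. Hence $\varphi>0$ by \eqref{eq:phi}, so $L'>0$. This settles the first two columns.

Let $a_+>1$. Then $\varphi''>0$. By Rolle's theorem $L'=\varphi/h$ has at most two zeros, and $L-\ell$ has at most three, counted with multiplicity. The number of zeros of $L-\ell$ is odd if $L\to\infty$ and even if $L\to0$. This gives the last column.

It remains to attain the two values in each entry of that column. If $\ell$ exceeds all critical values of $L$, then $L'$ stays positive once $L$ has reached $\ell$, and we get the smaller value. For the larger value, we first arrange that $L'$ is negative somewhere in $(0,m)$. If $a_-=0$, this is automatic because $L\to0$. If $a_->0$, take $k_i=\varepsilon$ for $v_i>0$ and $k_i=1/\varepsilon$ otherwise. As $\varepsilon\to0$ we have $m\to\infty$ and $\varphi(1)\to1-a_+<0$, so a small $\varepsilon$ will do. Now we can choose $p$, $q$ and $\ell$ with
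\begin{equation}\label{eq:pq}
0<p<q<m,\qquad L(q)<\ell<L(p).
\end{equation}
Then $L-\ell$ has a zero in $(0,p)$, one in $(p,q)$ and, if $a_->0$, one in $(q,m)$. This is the largest number allowed, so these zeros are simple.
\end{proof}

We turn to the criterion for three steady states, which is Theorem 3.6(ii),(iii) of \cite{FH}. Put
\[
\gamma=\frac{h'(0)}{h(0)}=\sum_{i=1}^n\frac{a_iv_i}{k_i},\qquad
\theta=\frac{h''(0)}{h(0)}=\gamma^2-\sum_{i=1}^n\frac{a_iv_i^2}{k_i^2}.
\]
Let $\tau(y)$ be the value at $0$ of the tangent line to $h$ at $y$. Then
\begin{equation}\label{eq:tau}
\tau=h-yh'=h^2L',\qquad \tau'=-yh''.
\end{equation}

\begin{theorem}\label{thm:criterion}
Let $a_+>0$ and $a_->0$, and fix all $k_i$ and $c_i$.
\begin{enumerate}
\item[(i)] There exist $0<y^*<\xi<m$ with $h'(\xi)=0$ and $h''(y^*)=0$ if and only if $\gamma>0$ and $\theta>0$. The points $\xi$ and $y^*$ are then unique.
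\item[(ii)] Some value of $\ell$ gives three positive steady states, counted with multiplicity, if and only if these points exist and $\tau(y^*)\le0$. Some value of $\ell$ gives three distinct ones if and only if these points exist and $\tau(y^*)<0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) As in \cite{FH}, we use that $h$ has only real roots, so that by Rolle's theorem the same holds for $h'$. Neither polynomial is constant. For such a polynomial $P$, with roots $\rho_j$, the quotient $P'/P=\sum_j(y-\rho_j)^{-1}$ is strictly decreasing on every interval free of roots. Thus $h'/h$ decreases on $[0,m)$ from $\gamma$ to $-\infty$, and $\xi$ exists if and only if $\gamma>0$. In that case $h''/h'$ decreases on $[0,\xi)$ from $\theta/\gamma$ to $-\infty$, and $y^*$ exists if and only if $\theta>0$. Strict monotonicity gives uniqueness.

(ii) Suppose that $L-\ell$ has three zeros. Then $\tau=h^2L'$ vanishes somewhere in $(0,m)$, and it is negative somewhere if the zeros are distinct. But $\tau$ is positive at $0$ and at every point of $(0,m)$ where $h'\le0$. Hence $\xi$ exists, and $\tau$ attains its minimum over $[0,m)$ at a point of $(0,\xi)$. Since $\tau'=-yh''$, this point is $y^*$. Both conditions are therefore necessary.

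Conversely, if $\tau(y^*)<0$, then $L'(y^*)<0$, and a choice as in \eqref{eq:pq} gives three distinct zeros. If $\tau(y^*)=0$, then $\tau$ and $\tau'$ both vanish at $y^*$, so $y^*$ is a triple zero of $L-L(y^*)$.
\end{proof}

\begin{remark}
To compare notation, put $K_i=k_i/|v_i|$ for $v_i\ne0$. Up to a positive constant factor, $-g$ is the Gale dual polynomial $\prod_{v_i\ne0}(K_i+\sgn(v_i)y)^{a_i}-\kappa y$ of \cite{FH}, with $\kappa$ proportional to $1/\ell$. All positive values of $K_i$ and $\kappa$ arise, and $m$, $\gamma$, $\theta$ and $\tau(y^*)$ correspond to $k_-$, $\gamma$, $\theta$ and $t_h(0)$ there. The quantifier on $\kappa$ and the counting with multiplicity are implicit in \cite[Theorem 3.6(ii)]{FH}.
\end{remark}

\begin{remark}\label{rem:BD}
The bound of three also follows from \cite[Theorem 2.9]{BD}. Discard the species with $a_iv_i=0$. The ordering of monomials required there is: $x^a$, the $x_i$ with $v_i>0$, the monomial $1$, the $x_i$ with $v_i<0$. The affine relation among the exponents then has coefficients $-1$, $(a_i)_{v_i>0}$, $1-a_+-a_-$, $(a_i)_{v_i<0}$, with at most three sign changes. The proof of that theorem uses Gale duality and the Wronskian criterion of P\'olya and Szeg\H{o} for Descartes' rule. For the present networks, \eqref{eq:convex} takes the place of that criterion.
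\end{remark}

\subsection{Stability of the steady states}\label{subsec:stability}
The next theorem contains Theorem 3.13 of \cite{FH}.

\begin{theorem}\label{thm:stability}
Suppose that $c_1=\dots=c_n$ and that the positive steady states of \eqref{eq:network} are non-degenerate. In order of increasing $y$, they are alternately asymptotically stable and unstable, the first being stable. Consequently:
\begin{enumerate}
\item[(i)] Every network \eqref{eq:network} has an asymptotically stable positive steady state for some rate constants.
\item[(ii)] If $a_+>1$ and $a_-=0$, some rate constants give exactly two positive steady states, one asymptotically stable and one unstable.
\item[(iii)] The network is bistable if and only if $a_+>1$ and $a_->0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $g(0)<0$, and the roots of $g$ in $(0,m)$ are simple. So the signs of $g'$ at these roots alternate, starting with $+$, and Lemma~\ref{lem:reduction} gives the first assertion. By Theorem~\ref{thm:count}, the largest value in each entry of the table is attained by non-degenerate steady states with all $c_i=1$. This gives (i), (ii) and the sufficiency in (iii). The necessity holds because no other entry allows three steady states.
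\end{proof}

This completes the proof of the classification.

\begin{remark}
The alternation can fail for unequal outflow constants, as is familiar from the model of Gray and Scott \cite{GS}. For the reaction of Example~\ref{ex:intro}, take $\ell=3$, $k=(1,12)$ and $c=(10,1)$. Then $100\,g(y)=(y-9)(3y^2-3y+4)$, so the only positive steady state is $(1,3)$. It is non-degenerate, and it is unstable because $J$ has trace $4$. Thus the first item of \cite[Proposition 3.10]{FH} should be read with the hypothesis $c_1<c_2$ used in its proof. Theorem 3.13 of \cite{FH} is not affected.
\end{remark}

\section{Networks with a reversible non-flow reaction}\label{sec:rev}

Now let $r(x)=\ell x^a-\mu x^b$, and keep the functions $h$, $L$, $\varphi$ and $\tau$ of \S\ref{sec:irr}. On $I$ we have
\[
g=h\cdot(M-\ell),\qquad\text{where}\quad M=L+\mu z,\quad z(y)=\prod_{i=1}^n x_i(y)^{v_i}.
\]
Each non-constant factor of $z$ is a positive integer power of an increasing linear function, or a negative power of a decreasing one. All derivatives of such a factor are non-negative on $I$, and the first is positive. Since $v\ne0$, it follows that
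\begin{equation}\label{eq:z}
z'>0,\qquad z''\ge0,\qquad z'''\ge0\qquad\text{on }I.
\end{equation}
If $m$ is finite, then $z$ has a pole at $m$. Otherwise $z$ is a non-constant polynomial. In both cases $M\to\infty$ as $y\to m$.

\subsection{Number of steady states}
We need one more consequence of \eqref{eq:convex}.

\begin{lemma}\label{lem:third}
If $y\in(0,m)$ satisfies $L'(y)\le0$ and $L''(y)\le0$, then $L'''(y)>0$.
\end{lemma}

\begin{proof}
Evaluate all functions at $y$. By \eqref{eq:tau} we have $h-yh'=h^2L'\le0$, so $h'>0$. In particular $h$ is not constant. Next, $-yh''=\tau'=2hh'L'+h^2L''\le0$, so $h''\ge0$. Differentiating $\varphi=hL'$ twice and using \eqref{eq:convex}, we obtain
\[
0<\varphi''=hL'''+2h'L''+h''L'\le hL'''.\qedhere
\]
\end{proof}

The following theorem proves Conjecture 4.1 of \cite{FH}. The uniqueness in its second sentence is due to Joshi \cite{Joshi}.

\begin{theorem}\label{thm:rev}
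The reversible network has at most three positive steady states, counted with multiplicity. If $a_+\le1$ and $b_-\le1$, it has exactly one.
\end{theorem}

\begin{proof}
Interchanging $(a,\ell)$ with $(b,\mu)$ leaves \eqref{eq:ode} unchanged, changes the sign of $r$, and swaps $a_+$ with $b_-$. So we may assume that $r(x(0))\ge0$, that is, $M(0)\le\ell$. For $y<0$ in $I$ we then have $M(y)<\mu z(y)<M(0)\le\ell$. Hence all zeros of $M-\ell$ in $I$ lie in $[0,m)$. There is at least one, because $M\to\infty$.

Since $M'=\varphi/h+\mu z'$ and $\varphi(0)=1$, every zero of $M'$ in $[0,m)$ belongs to
\[
U=\{y\in(0,m):\varphi(y)<0\}.
\]
If $a_+\le1$, then $U$ is empty, as in the proof of Theorem~\ref{thm:count}. This gives the second assertion.

In general $U$ is an interval, because $\varphi$ is convex. At a zero of $M''$ in $U$ we have $L'<0$ and $L''=-\mu z''\le0$. By Lemma~\ref{lem:third} and \eqref{eq:z}, $M'''\ge L'''>0$ there. A function on an interval whose derivative is positive at each of its zeros has at most one zero. Thus $M''$ has at most one zero in $U$, and that zero is simple. By Rolle's theorem $M'$ has at most two zeros in $U$, hence in $[0,m)$. Therefore $M-\ell$ has at most three, counted with multiplicity.
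\end{proof}

\subsection{Stability}
Finally, we recover Theorem 4.9 of \cite{FH}.

\begin{theorem}
The reversible network is bistable if and only if $a_+>1$ or $b_->1$.
\end{theorem}

\begin{proof}
Necessity follows from Theorem~\ref{thm:rev}. For sufficiency, we may assume by symmetry that $a_+>1$. Take all $c_i=1$, and choose the $k_i$, $p$, $q$ and $\ell$ so that \eqref{eq:pq} holds. For small $\mu>0$, the function $M-\ell$ is negative at $0$, positive at $p$, negative at $q$ and positive near $m$. So $g$ has three roots in $(0,m)$. By Theorem~\ref{thm:rev} they are simple, and there are no others in $I$. The signs of $g'$ at them are therefore $+,-,+$, and Lemma~\ref{lem:reduction} applies.
\end{proof}

\begin{thebibliography}{BDF21}

\bibitem[Ari65]{Aris}
R.~Aris, \emph{Introduction to the Analysis of Chemical Reactors}, Prentice-Hall, Englewood Cliffs, 1965.

\bibitem[BD17]{BD}
F.~Bihan and A.~Dickenstein, Descartes' rule of signs for polynomial systems supported on circuits, \emph{Int. Math. Res. Not.} (2017), no.~22, 6867--6893.

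\bibitem[BDF21]{BDF}
F.~Bihan, A.~Dickenstein and J.~Forsg{\aa}rd, Optimal Descartes' rule of signs for systems supported on circuits, \emph{Math. Ann.} 381 (2021), 1283--1307.

\bibitem[BF24]{BF}
M.~Banaji and E.~Feliu, Positive equilibria in mass action networks: geometry and bounds, arXiv:2409.06877.

\bibitem[Bih26]{Bihan}
F.~Bihan, Budan--Fourier theorem for circuit polynomial systems, arXiv:2611.12613.

\bibitem[FH19]{FH}
E.~Feliu and M.~Helmer, Multistationarity and bistability for fewnomial chemical reaction networks, \emph{Bull. Math. Biol.} 81 (2019), 1089--1121. Statement numbers refer to arXiv:1807.02991.

\bibitem[GS84]{GS}
P.~Gray and S.~K.~Scott, Autocatalytic reactions in the isothermal, continuous stirred tank reactor: oscillations and instabilities in the system $A+2B\to3B$; $B\to C$, \emph{Chem. Eng. Sci.} 39 (1984), 1087--1097.

\bibitem[Jos13]{Joshi}
B.~Joshi, Complete characterization by multistationarity of fully open networks with one non-flow reaction, \emph{Appl. Math. Comput.} 219 (2013), 6931--6945.

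\bibitem[JS13]{JS}
B.~Joshi and A.~Shiu, Atoms of multistationarity in chemical reaction networks, \emph{J. Math. Chem.} 51 (2013), 153--178.

\bibitem[LTZ24]{LTZ}
Y.~Liang, X.~Tang and Q.~Zhang, Multistability of bi-reaction networks, arXiv:2405.05103.

\bibitem[Lus71]{Luss}
D.~Luss, Uniqueness criteria for lumped and distributed parameter chemically reacting systems, \emph{Chem. Eng. Sci.} 26 (1971), 1713--1721.

\bibitem[TZ21]{TZ}
X.~Tang and Z.~Zhang, Multistability of reaction networks with one-dimensional stoichiometric subspaces, arXiv:2012.15437.

\bibitem[vH53]{vH}
C.~van Heerden, Autothermic processes, \emph{Ind. Eng. Chem.} 45 (1953), 1242--1247.

\end{thebibliography}
\end{document}
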